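\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Partial fractions and DAHA representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of E. Gorsky identifies the multiplicity spaces of hook representations of $S_n$ in the finite dimensional module $L_{m/n}$ over the rational Cherednik algebra with the spaces of differential forms on a moduli scheme of arcs on the curve $x^m=y^n$.
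We give a short proof of this theorem. One partial fraction expansion shows that the two sides have the same defining relations, for forms of all degrees at once.
\end{abstract}

\section{Introduction}

Let $m$ and $n$ be coprime positive integers. Y. Berest, P. Etingof and V. Ginzburg (\cite{beg}) proved that the rational Cherednik algebra (rational DAHA) of type $A_{n-1}$ with parameter $m/n$ has exactly one irreducible finite dimensional module $L_{m/n}$. The work of C. Dunkl (\cite{dunkl}) and of T. Chmutova and P. Etingof (\cite{ce}) presents it as an explicit quotient of the ring of polynomials on the reflection representation $V_n$ of $S_n$. The multiplicity spaces of the exterior powers $\Lambda^kV_n$ in $L_{m/n}$ appear in the study of torus knots (\cite{gors}) and, for $k=0$, of compactified Jacobians (\cite{oy}).

The same pair of integers determines a scheme $\M_{m,n}$, studied by B. Fantechi, L. G\"ottsche and D. van Straten (\cite{fgs}). Its equations say that
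$$(t^n+u_2t^{n-2}+\ldots+u_n)^m=(t^m+v_2t^{m-2}+\ldots+v_m)^n$$
identically in $t$. The purpose of this note is a simpler proof of the following result of E. Gorsky.

\begin{theorema}[\cite{gorsky}]
For every $k\ge 0$ there is an isomorphism
$$\Hom_{S_n}(\Lambda^kV_n,L_{m/n})\simeq\Omega^k(\M_{m,n}).$$
\end{theorema}

Since $\M_{m,n}\simeq\M_{n,m}$, one obtains

\begin{corollary}[\cite{gorsky}]
$\Hom_{S_n}(\Lambda^kV_n,L_{m/n})\simeq\Hom_{S_m}(\Lambda^kV_m,L_{n/m}).$
\end{corollary}

We use the same map as \cite{gorsky} and the same two outside facts: the presentation of $L_{m/n}$ and L. Solomon's theorem on invariant forms (\cite{solomon}). They reduce the problem to a comparison of two ideals, and it is this comparison that we simplify. In \cite{gorsky} the case $k=0$ is settled first, using the coinvariant algebra, a Newton-type recursion and a triangular change of generators. For $k>0$ the two inclusions are treated separately. The harder one uses a second recursion and a spanning family of determinants, whose spanning property is stated by analogy with $k=0$.

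Here these steps are replaced by two short lemmas. Averaging over $S_n$ gives generators of the first ideal (Lemma \ref{average}). A partial fraction expansion shows that their generating series differ from those of the second ideal by an invertible factor (Lemma \ref{fractions}). This gives both inclusions for all $k$, with no recursions and no determinants.

\begin{remark}
The symmetry in $m$ and $n$ was found for $k=0$ by D. Calaque, B. Enriquez and P. Etingof (\cite{cee}). P. Etingof, E. Gorsky and I. Losev (\cite{egl}) extended it to all $k$ and to non-coprime $m,n$ by means of equivariant $D$-modules. In section 8 of \cite{egl} they also treat the case $k=0$ at the level of Koszul complexes.
\end{remark}

\begin{remark}
Several ingredients below have predecessors. The elimination in Lemma \ref{eliminate} is a variant of \cite[Lemma 3.9]{gorsky}. Lemma \ref{average} can be deduced from a theorem of V. Reiner and A. Shepler on arbitrary reflection groups (\cite[Theorem 1.2]{rs}). Our direct proof extends to forms a device applied to functions in \cite[Lemma 4.6]{gorsky}. Logarithmic differentiation in $t$ is used in \cite{fgs} and \cite{gorsky}, and a related residue computation determines the support of the module in \cite{ce}. Our contribution is to use the identity of Lemma \ref{fractions} for two derivations at once, and to read off the equality of ideals from it.
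\end{remark}

Sections 2 and 3 describe $L_{m/n}$ and $\M_{m,n}$ in terms of one Laurent series. Section 4 contains the two lemmas and the proof of the theorem.

\section{The representation $L_{m/n}$}

Let $V=V_n\subset\C^n$ be the hyperplane $x_1+\ldots+x_n=0$, and let $s_{ij}\in S_n$ denote the transpositions.

\begin{definition}
The rational Cherednik algebra $H_c$ is the algebra of operators on $\C[V]$ generated by $S_n$, the multiplications by $x_i$ and the Dunkl operators
$$\partial_\xi-c\sum_{i<j}\frac{\xi_i-\xi_j}{x_i-x_j}(1-s_{ij}),\qquad \xi\in V.$$
We write $L_c$ for the irreducible quotient of the $H_c$-module $\C[V]$.
\end{definition}

Define $u_j\in\C[V]$ by
$$X(t)=\prod_{i=1}^n(t-x_i)=t^n+u_2t^{n-2}+\ldots+u_n.$$
Then $A=\C[V]^{S_n}$ is the polynomial ring $\C[u_2,\ldots,u_n]$. All series below are Laurent series in $t^{-1}$. In particular, $(t-x_i)^{-1}$ means $\sum_{j\ge0}x_i^jt^{-j-1}$.

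\begin{definition}
Using the binomial series, put
$$F(t)=X(t)^{m/n}=t^m(1+u_2t^{-2}+\ldots+u_nt^{-n})^{m/n}\in A((t^{-1})).$$
Let $Y(t)\in A[t]$ be the polynomial part of $F(t)$. Put $f_i=Y(x_i)$, and let $I\subset\C[V]$ be the ideal generated by $f_1,\ldots,f_n$.
\end{definition}

Note that $Y$ is monic of degree $m$ and has no term in $t^{m-1}$. Since its coefficients are symmetric, $\sigma(f_i)=f_{\sigma(i)}$ for $\sigma\in S_n$.

\begin{theorem}[\cite{dunkl}; {\cite[Proposition 3.1, Corollary 3.3]{ce}}]
\label{presentation}
For coprime $m$ and $n$ one has $L_{m/n}=\C[V]/I$, and this module is finite dimensional.
\end{theorem}

In \cite{ce} the generators of $I$ are written as residues of $F(t)\,dt/(t-x_i)$ at infinity. These equal $-f_i$, because the coefficient of $t^{-1}$ in $F(t)\sum_j x_i^jt^{-j-1}$ is $Y(x_i)$. For $n=1$ the statement is trivial.

\section{Equations of the arc space}

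For a Laurent series $S$ with coefficients in a commutative or graded commutative $\C$-algebra, let $\langle S\rangle$ be the ideal generated by its coefficients. Every coefficient of a product $US$ is a finite combination of coefficients of $S$, so $\langle US\rangle\subset\langle S\rangle$. Consequently
\begin{equation}
\label{unit}
\langle US\rangle=\langle S\rangle\quad\text{if $U$ is invertible.}
\end{equation}
This applies whenever the leading coefficient of $U$ is a nonzero complex number.

\begin{definition}[\cite{fgs}]
With $y(t)=t^m+v_2t^{m-2}+\ldots+v_m$, set
$$\M_{m,n}=\Spec A[v_2,\ldots,v_m]/\langle X^m-y^n\rangle.$$
We denote by $\Omega^\bullet(\M_{m,n})$ its algebra of K\"ahler differential forms.
\end{definition}

Since $F-Y$ contains only negative powers of $t$, we can write
\begin{equation}
\label{G}
G=\frac{F}{Y}=1+\sum_{j>m}g_jt^{-j},\qquad g_j\in A.
\end{equation}

\begin{lemma}
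\label{eliminate}
One has $\M_{m,n}=\Spec A/(g_j\mid j>m)$, and therefore
$$\Omega^\bullet(\M_{m,n})=\Omega^\bullet(\Spec A)/(g_j,\,dg_j\mid j>m).$$
\end{lemma}

\begin{proof}
In the factorization
$$X^m-y^n=(F-y)(F^{n-1}+F^{n-2}y+\ldots+y^{n-1})$$
the second factor has leading coefficient $n$. Applying (\ref{unit}) and separating nonnegative and negative powers of $t$, we get
$$\langle X^m-y^n\rangle=\langle F-y\rangle=\langle Y-y\rangle+\langle F-Y\rangle.$$
The relations $\langle Y-y\rangle$ just express $v_2,\ldots,v_m$ as elements of $A$. Finally, $F-Y=Y(G-1)$, so $\langle F-Y\rangle=\langle G-1\rangle$ by (\ref{unit}).
\end{proof}

\section{Comparison of the ideals}

\begin{theorem}[\cite{solomon}]
\label{solomon}
Let $W$ be a finite group generated by reflections of a complex vector space $E$, and let $P_1,\ldots,P_r$ be algebraically independent homogeneous generators of $\C[E]^W$. Then the $W$-invariant polynomial differential forms on $E$ form the exterior algebra over $\C[E]^W$ on $dP_1,\ldots,dP_r$.
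\end{theorem}

Put $\Omega=\C[V]\otimes\Lambda^\bullet V^*$ and $B=\Omega^{S_n}$. By Theorem \ref{solomon}, pullback identifies $\Omega^\bullet(\Spec A)$ with $B$. Taking $S_n$-invariants is exact, so
\begin{equation}
\label{hom}
\Hom_{S_n}(\Lambda^\bullet V,\C[V]/I)=(\Omega/I\Omega)^{S_n}=B/(I\Omega)^{S_n}.
\end{equation}
In view of Lemma \ref{eliminate}, we have to compare the ideals $(I\Omega)^{S_n}$ and $(g_j,dg_j\mid j>m)$ of $B$.

\begin{lemma}
\label{average}
The ideal $(I\Omega)^{S_n}$ of $B$ is generated by
$$\alpha_j=\sum_{i=1}^nf_i\,x_i^j,\qquad \beta_j=\sum_{i=1}^nf_i\,x_i^j\,dx_i\qquad(j\ge0).$$
\end{lemma}

\begin{proof}
Clearly $\alpha_j,\beta_j\in(I\Omega)^{S_n}$. Let $e:\Omega\to B$ be the averaging over $S_n$; it is $B$-linear. Since $S_n$ permutes the $f_i$ transitively, every element of $(I\Omega)^{S_n}=e(I\Omega)$ has the form $e(f_1\omega)$ with $\omega\in\Omega$. The stabilizer $S_{n-1}$ of the index $1$ fixes $f_1$, so we may replace $\omega$ by its average over $S_{n-1}$.

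The group $S_{n-1}$ acts on $V$ by permuting the coordinates $x_2,\ldots,x_n$. By Theorem \ref{solomon}, $\omega$ is then a polynomial in the power sums
$$x_2^j+\ldots+x_n^j=p_j-x_1^j,\qquad\text{where } p_j=\sum_{i=1}^n x_i^j\in B,$$
and their differentials. As $dx_1\wedge dx_1=0$, it is a $B$-linear combination of the forms $x_1^j$ and $x_1^j\,dx_1$. Now $e(f_1x_1^j)=\alpha_j/n$ and $e(f_1x_1^j\,dx_1)=\beta_j/n$.
\end{proof}

Let $d$ act on series coefficientwise, so that $dt=0$.

\begin{lemma}
\label{fractions}
The following identities hold in $B((t^{-1}))$:
$$\frac{Y}{G}\,\frac{\partial G}{\partial t}=\frac mn\sum_{j\ge0}\alpha_jt^{-j-1},\qquad
\frac{Y}{G}\,dG=-\frac mn\sum_{j\ge0}\beta_jt^{-j-1}.$$
\end{lemma}

\begin{proof}
Let $D$ be either $\partial/\partial t$ or $d$, so that $D(t-x_i)$ equals $1$ or $-dx_i$ respectively. The logarithmic derivative of $G=X^{m/n}/Y$, multiplied by $Y$, is
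$$\frac YG\,DG=\frac mn\sum_{i=1}^n\frac{Y(t)}{t-x_i}\,D(t-x_i)-DY.$$
The left side contains only negative powers of $t$, because $\deg Y=m$ and $DG=O(t^{-m-1})$ by (\ref{G}). On the right side $DY$ is a polynomial in $t$, and $Y(t)/(t-x_i)$ differs from $f_i/(t-x_i)$ by a polynomial in $t$. Keeping the negative powers, we find
$$\frac YG\,DG=\frac mn\sum_{i=1}^n\frac{f_i}{t-x_i}\,D(t-x_i).$$
Expanding $(t-x_i)^{-1}$ gives both formulas.
\end{proof}

\begin{theorem}
\label{main}
Pullback along $V\to\Spec A$ induces an isomorphism of algebras
$$\Omega^\bullet(\M_{m,n})\simeq\Hom_{S_n}(\Lambda^\bullet V,\C[V]/I),$$
which preserves the degree of forms.
\end{theorem}

\begin{proof}
The series $Y/G$ is invertible in $A((t^{-1}))$. By Lemma \ref{average}, Lemma \ref{fractions} and (\ref{unit}), we have in $B$
$$(I\Omega)^{S_n}=(\alpha_j,\beta_j\mid j\ge0)=\langle\partial G/\partial t\rangle+\langle dG\rangle=(g_j,\,dg_j\mid j>m).$$
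The claim follows from (\ref{hom}) and Lemma \ref{eliminate}.
\end{proof}

Since $\C[V]/I=L_{m/n}$ by Theorem \ref{presentation}, this proves the theorem stated in the introduction. Being induced by pullback, the isomorphism also preserves the $q$-grading of \cite{gorsky}, in which $u_j$ and $v_j$ have weight $j$, provided that $x_i$ and $dx_i$ are given weight $1$.

\begin{example}
Take $n=2$, $m=3$ and write $x_1=-x_2=x$, so $u_2=-x^2$. Then
$$Y=t^3+\tfrac32u_2t,\qquad f_1=-f_2=-\tfrac12x^3,\qquad G=1+\tfrac38u_2^2t^{-4}+\ldots$$
The leading terms in Lemma \ref{fractions} give $\alpha_1=-u_2^2$ and $\beta_0=-\frac12u_2\,du_2$. The basis $1,u_2,du_2$ of $\Omega^\bullet(\M_{3,2})$ pulls back to the invariant forms $1,-x^2,-2x\,dx$ with coefficients in $L_{3/2}=\C[x]/(x^3)$.
\end{example}

\begin{remark}
Coprimality was used only in Theorem \ref{presentation}, so Theorem \ref{main} holds for all positive $m$ and $n$. By \cite[Theorem 1.8(ii)]{egl}, the module $\C[V]/I$ is irreducible whenever $n$ does not divide $m$. Hence $\Hom_{S_n}(\Lambda^kV,L_{m/n})\simeq\Omega^k(\M_{m,n})$ for all such pairs, including those for which $L_{m/n}$ is infinite dimensional.
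\end{remark}

\begin{thebibliography}{99}

\bibitem{beg} Y. Berest, P. Etingof, V. Ginzburg. Finite-dimensional representations of rational Cherednik algebras. Int. Math. Res. Not. 2003, no. 19, 1053--1088.

\bibitem{cee} D. Calaque, B. Enriquez, P. Etingof. Universal KZB equations: the elliptic case. Progr. Math. 269 (2009), 165--266.

\bibitem{ce} T. Chmutova, P. Etingof. On some representations of the rational Cherednik algebra. Represent. Theory 7 (2003), 641--650. arXiv:math/0303194.

\bibitem{dunkl} C. Dunkl. Intertwining operators and polynomials associated with the symmetric group. Monatsh. Math. 126 (1998), 181--209.

\bibitem{egl} P. Etingof, E. Gorsky, I. Losev. Representations of rational Cherednik algebras with minimal support and torus knots. Adv. Math. 277 (2015), 124--180. Numbering as in arXiv:1304.3412.

\bibitem{fgs} B. Fantechi, L. G\"ottsche, D. van Straten. Euler number of the compactified Jacobian and multiplicity of rational curves. J. Algebraic Geom. 8 (1999), 115--133.

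\bibitem{gorsky} E. Gorsky. Arc spaces and DAHA representations. Selecta Math. 19 (2013), 125--140. Numbering and description of the proof refer to arXiv:1110.1674.

\bibitem{gors} E. Gorsky, A. Oblomkov, J. Rasmussen, V. Shende. Torus knots and the rational DAHA. Duke Math. J. 163 (2014), 2709--2794.

\bibitem{oy} A. Oblomkov, Z. Yun. The cohomology ring of certain compactified Jacobians. arXiv:1710.05391.

\bibitem{rs} V. Reiner, A. Shepler. Invariant derivations and differential forms for reflection groups. arXiv:1612.01031.

\bibitem{solomon} L. Solomon. Invariants of finite reflection groups. Nagoya Math. J. 22 (1963), 57--64.

\end{thebibliography}

\end{document}
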